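# Locally supported positive definite functions on spheres as mixtures of Dirichlet kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlation functions with local support make interpolation on spheres a sparse problem. Gneiting (2013) showed that an isotropic correlation function on $\mathbb R^3$ that vanishes from distance $\pi$ onwards is strictly positive definite on $\mathbb S^3$ as a function of the great circle distance. We prove this theorem from first principles. The function is a positive mixture of Dirichlet kernels, and each Dirichlet kernel yields a Gram matrix on $\mathbb S^3$, which is diagonally dominant when the degree is large. The proof needs no Gegenbauer expansion, and no characterization of positive definite or strictly positive definite functions. One additional induction covers all odd dimensions. The criteria of Pólya type follow without restriction on the dimension, and we also recover the criterion of complete monotonicity.

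*Keywords:* Dirichlet kernel; great circle distance; local support; Pólya criterion; strictly positive definite.

## 1. Introduction

Statisticians and numerical analysts have a large stock of compactly supported correlation functions and radial basis functions on Euclidean spaces. For data on the globe, one would like to use the same formulas with distance measured along the surface. The question is whether the resulting matrices remain positive definite.

To fix notation, let $\theta(x,y)=\arccos\langle x,y\rangle$ be the great circle distance on the unit sphere $\mathbb S^d\subset\mathbb R^{d+1}$. Given distinct points $x_1,\dots,x_N\in\mathbb S^d$ and real numbers $c_1,\dots,c_N$, not all zero, put

$$
Q(\psi)=\sum_{j=1}^N\sum_{l=1}^N c_jc_l\,\psi\bigl(\theta(x_j,x_l)\bigr).
$$

We call $\psi:[0,\pi]\to\mathbb R$ *positive definite* on $\mathbb S^d$ if $Q(\psi)\ge0$ for every such choice, and *strictly* positive definite if always $Q(\psi)>0$. Both properties pass to spheres of lower dimension. The functional $Q$ commutes with pointwise convergent sums and integrals.

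The class $\Psi_d^+$ comprises the continuous, strictly positive definite functions on $\mathbb S^d$ with $\psi(0)=1$. The class $\Phi_d$ comprises the continuous functions $\varphi:[0,\infty)\to\mathbb R$ with $\varphi(0)=1$ for which all matrices $(\varphi(\|u_j-u_l\|))$, with $u_1,\dots,u_N\in\mathbb R^d$, are positive semidefinite. We write $t_+=\max(t,0)$.

The main result of Gneiting (2013), his Theorem 3, says that a member of $\Phi_3$ that vanishes on $[\pi,\infty)$ restricts to a member of $\Psi_3^+$. Extensions to odd dimensions are due to Nie and Ma (2019), Lu and Ma (2020), Feng and Ge (2022) and Lu (2025), whose paper gives strict positive definiteness. The case of truncated powers had been treated by Beatson, zu Castell and Xu (2014) and Xu (2018). All these authors determine the signs of Gegenbauer coefficients. Positive definiteness then comes from the characterization of Schoenberg (1942), and strictness from a criterion such as that of Xu and Cheney (1992) or Chen, Menegatto and Sun (2003).

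We show instead that $Q(\psi)$ is a sum of squares, not all of which vanish. From Gneiting's proof we keep the observation that the cosine transform of $\varphi$ is strictly decreasing, which we prove directly. The theory of positive definite functions on spheres is replaced by one trace identity. Table 1 compares the ingredients. The theorems below are known, and our contribution lies in the proofs.

**Table 1.** Ingredients of the two proofs of the main theorem.

| Step | Gneiting (2013) | This paper |
|---|---|---|
| The cosine transform decreases strictly | A formula of Gneiting (1998); the Paley–Wiener theorem | Polar coordinates; a power series |
| Positive definiteness | Schoenberg's characterization; the integral formula for Gegenbauer coefficients; a recursion between dimensions | Fejér's theorem; a trace identity |
| Strictness | The theorem of Chen, Menegatto and Sun | Dirichlet kernels grow at $0$ and stay bounded elsewhere |

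Sections 2 and 3 contain one lemma each, and Section 4.1 combines them to prove the main theorem. This part is complete in itself. The rest of Section 4 treats odd dimensions and recovers Theorems 5, 6 and 7 of Gneiting (2013). Section 5 records the limits of the method.

## 2. Compactly supported functions on Euclidean spaces

The material in this section is standard. Let $\varphi\in\Phi_d$ vanish on $[\pi,\infty)$. For real $r$ put

$$
f(r)=\frac1\pi\int_0^\pi\varphi(t)\cos(rt)\,dt,
\qquad
\hat\varphi(r)=\int_{\mathbb R^d}\varphi(\|u\|)\cos(ru_1)\,du .
$$

Expanding the cosine shows that both functions are power series in $r$ that converge everywhere.

The Fourier transform $\hat\varphi$ is nonnegative. Indeed, since $\cos(\alpha-\beta)=\cos\alpha\cos\beta+\sin\alpha\sin\beta$, approximation by Riemann sums gives

$$
\begin{aligned}
0&\le \frac1{L^{d}}\int_{[0,L]^d}\int_{[0,L]^d}\varphi(\|u-v\|)\cos\bigl(r(u_1-v_1)\bigr)\,du\,dv\\
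&=\int_{\mathbb R^d}\varphi(\|u\|)\cos(ru_1)\prod_{j=1}^d\Bigl(1-\frac{|u_j|}L\Bigr)_+du,
\end{aligned}
$$

and the last integral tends to $\hat\varphi(r)$ as $L\to\infty$.

Next, as in Lévy (1961), we use that the numbers $f(m)$, $m\in\mathbb Z$, are the Fourier coefficients of $\varphi(|\theta|)$ on $[-\pi,\pi]$. By Fejér's theorem, $\sum_m(1-|m|/M)_+f(m)e^{im\theta}$ tends to $\varphi(|\theta|)$ as $M\to\infty$. If $f\ge0$, the case $\theta=0$ shows that $\sum_m f(m)=1$, and so

$$
\varphi(\theta)=\sum_{m\in\mathbb Z}f(m)e^{im\theta}\quad\text{for}\quad\theta\in[0,\pi], \tag{1}
$$

with absolute convergence.

**Lemma 1.** *If $\varphi\in\Phi_3$ vanishes on $[\pi,\infty)$, then $f$ decreases strictly to zero on $[0,\infty)$.*

**Proof.** For $r>0$, polar coordinates in $\mathbb R^3$ give

$$
0\le\hat\varphi(r)=\frac{4\pi}{r}\int_0^\pi t\,\varphi(t)\sin(rt)\,dt=-\frac{4\pi^2}{r}f'(r).
$$

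Thus $f$ is nonincreasing, and it tends to zero by the Riemann–Lebesgue lemma. If the power series $f$ were constant on an interval, it would vanish identically, contradicting (1) at $\theta=0$. ∎

## 3. Dirichlet kernels on the three-dimensional sphere

The Dirichlet kernel of degree $n\ge0$ is

$$
D_n(\theta)=\sum_{m=-n}^n e^{im\theta}=\frac{\sin((n+\frac12)\theta)}{\sin(\theta/2)}.
$$

In particular,

$$
D_n(0)=2n+1\qquad\text{and}\qquad |D_n(\theta)|\le\frac1{\sin(\theta/2)}\quad\text{for}\quad\theta\in(0,\pi]. \tag{2}
$$

The next proof is the classical computation of the characters of $SU(2)$ (see Faraut, 2008), carried out for two consecutive degrees at once. Obtaining strictness from kernels of high degree is also a familiar device; compare Chen, Menegatto and Sun (2003).

**Lemma 2.** *On $\mathbb S^3$ we have $Q(D_n)\ge0$ for all $n$, and $Q(D_n)>0$ for all sufficiently large $n$.*

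**Proof.** Let $V$ be the span of the monomials $z_1^pz_2^q$ of total degree $n$ or $n-1$, with the $L^2$ inner product of the unit ball in $\mathbb C^2$. For a unitary $2\times2$ matrix $U$, let $\rho(U)$ be the map $P(z)\mapsto P(U^*z)$ on $V$. Then $\rho(U)$ is unitary and $\rho(UU')=\rho(U)\rho(U')$.

If $U=\operatorname{diag}(e^{i\theta},e^{-i\theta})$, the monomials are eigenvectors of $\rho(U)$ with eigenvalues $e^{i(q-p)\theta}$, and $q-p$ takes each of the values $-n,\dots,n$ once. Hence $\operatorname{tr}\rho(U)=D_n(\theta)$. By diagonalization, this holds for every unitary $U$ with eigenvalues $e^{\pm i\theta}$.

Now view $\mathbb S^3$ as the unit sphere of $\mathbb C^2$, and associate with $x=(\alpha,\beta)$ the unitary matrix

$$
U_x=\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix}.
$$

The matrix $U_y^*U_x$ has determinant $1$ and trace $2\langle x,y\rangle$, so its eigenvalues are $e^{\pm i\theta(x,y)}$. Therefore

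$$
D_n\bigl(\theta(x,y)\bigr)=\operatorname{tr}\bigl(\rho(U_y)^*\rho(U_x)\bigr). \tag{3}
$$

With $A=\sum_jc_j\rho(U_{x_j})$ we obtain $Q(D_n)=\operatorname{tr}(A^*A)\ge0$. Finally, (2) gives $Q(D_n)=(2n+1)\sum_jc_j^2+O(1)$ as $n\to\infty$. ∎

## 4. Criteria for strict positive definiteness

### 4.1. Local support in dimensions up to three

We can now prove Theorem 3 of Gneiting (2013). The remaining step is the usual summation by parts for a cosine series with decreasing coefficients.

**Theorem 1.** *If $\varphi\in\Phi_3$ vanishes on $[\pi,\infty)$, then its restriction $\psi$ to $[0,\pi]$ lies in $\Psi_3^+$.*

**Proof.** By Lemma 1, the numbers $w_n=f(n)-f(n+1)$, $n\ge0$, are strictly positive, and $f(m)=\sum_{n\ge|m|}w_n$. Substituting this into (1) and rearranging the absolutely convergent double series gives

$$
\psi(\theta)=\sum_{n=0}^\infty w_nD_n(\theta)\quad\text{for}\quad\theta\in[0,\pi]. \tag{4}
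$$

Hence $Q(\psi)=\sum_nw_nQ(D_n)>0$ by Lemma 2. ∎

The argument is quantitative. If the $N$ points have mutual distances at least $\delta>0$, then (2), (4) and Lemma 2 show that the smallest eigenvalue of the matrix $(\psi(\theta(x_j,x_l)))$ is at least

$$
w_n\Bigl(2n+1-\frac{N-1}{\sin(\delta/2)}\Bigr)\quad\text{for every}\quad n\ge0 .
$$

### 4.2. Local support in odd dimensions

The same plan yields the result of Lu (2025) for spheres.

**Theorem 2.** *Let $k\ge1$ be an integer. If $\varphi\in\Phi_{2k+1}$ vanishes on $[\pi,\infty)$, then its restriction $\psi$ to $[0,\pi]$ lies in $\Psi_{2k+1}^+$.*

The role of the Dirichlet kernels is taken by the Riesz kernels

$$
R_{r,k}(\theta)=\sum_{|m|\le r}(r^2-m^2)^{k-1}e^{im\theta},\qquad r>0,
$$

where $R_{r,1}=D_{\lfloor r\rfloor}$. We quote two textbook facts (Stein and Weiss, 1971, Chapters I and IV).

* If a continuous, integrable function on $\mathbb R^d$ has a nonnegative Fourier transform, then the transform is integrable and the inversion formula holds.
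* The Gegenbauer functions $G_n^k(\theta)=C_n^k(\cos\theta)$, defined by
$$
\sum_{n\ge0} G_n^k(\theta)z^n=(1-ze^{i\theta})^{-k}(1-ze^{-i\theta})^{-k},
$$
are positive definite on $\mathbb S^{2k+1}$. This is the addition theorem: $G_n^k(\theta(x,y))$ is a positive multiple of $\sum_Y Y(x)Y(y)$, summed over an orthonormal basis of real spherical harmonics of degree $n$.

We set $G_n^k=0$ for $n<0$. The following induction has the pattern of the B-spline recurrence of de Boor (1972). It is a counterpart, for kernels, of the divided differences of coefficients in Lu and Ma (2020).

**Lemma 3.** *The kernel $R_{r,k}$ is a nonnegative linear combination of the functions $G_n^k$ with $n\le r\le n+2k$. In particular, it is positive definite on $\mathbb S^{2k+1}$.*

**Proof.** The generating function gives

$$
G_n^k(\theta)=\sum_{p+q=n}\binom{p+k-1}{p}\binom{q+k-1}{q}e^{i(p-q)\theta}.
$$

Thus $D_n=G_n^1+G_{n-1}^1$, which settles the case $k=1$. For $p+q=n$ we have $n^2-(p-q)^2=4pq$ and $(n+2k)^2-(p-q)^2=4(p+k)(q+k)$. Writing $\partial=d/d\theta$ and comparing coefficients, we find for $n\ge0$ that

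$$
(n^2+\partial^2)\,G_n^k=4k^2\,G_{n-2}^{k+1},
\qquad
\bigl((n+2k)^2+\partial^2\bigr)\,G_n^k=4k^2\,G_n^{k+1}.
$$

If $0\le n\le r\le n+2k$, then $r^2$ is a convex combination of $n^2$ and $(n+2k)^2$. So $(r^2+\partial^2)G_n^k$ is a nonnegative combination of $G_{n-2}^{k+1}$ and $G_n^{k+1}$. Both indices $n'\in\{n-2,n\}$ satisfy $n'\le r\le n'+2(k+1)$. Since $R_{r,k+1}=(r^2+\partial^2)R_{r,k}$, the claim follows by induction on $k$. ∎

**Proof of Theorem 2.** Apply Fourier inversion in $\mathbb R^{2k+1}$ at the point $(t,0,\dots,0)$, and integrate over the last $2k$ frequency variables in polar coordinates. This gives $\varphi(|t|)=\int_{\mathbb R}g(v)e^{itv}\,dv$, where

$$
g(v)=\gamma\int_{|v|}^\infty(r^2-v^2)^{k-1}\,r\,\hat\varphi(r)\,dr
$$

with a constant $\gamma>0$. The function $g$ is nonnegative and integrable. It is continuous by dominated convergence, because $r^{2k-1}\hat\varphi(r)$ is integrable on $(0,\infty)$. Inversion on the line shows that $g=f$. By (1) and Fubini's theorem,

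$$
\psi(\theta)=\gamma\int_0^\infty R_{r,k}(\theta)\,r\,\hat\varphi(r)\,dr\quad\text{for}\quad\theta\in[0,\pi]. \tag{5}
$$

By Lemma 3, $Q(R_{r,k})\ge0$ for all $r$. The coefficients of $r^{2-2k}R_{r,k}$ are nonincreasing in $|m|$ and equal $1$ at $m=0$, so this function is a convex combination of Dirichlet kernels. By (2) it stays bounded at each $\theta\in(0,\pi]$ as $r\to\infty$, whereas its value at $0$ tends to infinity. Hence $Q(R_{r,k})>0$ for all large $r$. The power series $\hat\varphi$ is nonnegative and not identically zero, so it is positive except at isolated points. Now (5) gives $Q(\psi)>0$. ∎

### 4.3. Convexity conditions of Pólya type

The next theorem has no support condition. Part (a) is Theorem 5 of Gneiting (2013). Part (b) is his Theorem 6 when $k\le3$, where it rests on the computations of Beatson, zu Castell and Xu (2014). The restriction on $k$ was removed by the work of Xu (2018).

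**Theorem 3.** *Let $\varphi:[0,\infty)\to\mathbb R$ be continuous, with $\varphi(0)=1$ and $\varphi(t)\to0$ as $t\to\infty$. Let $\psi$ be its restriction to $[0,\pi]$.*

*(a) If $\varphi'$ exists on $(0,\infty)$ and $-\varphi'(t^{1/2})$ is convex there, then $\psi\in\Psi_3^+$.*

*(b) If, for an integer $k\ge1$, the function $(-1)^k\varphi^{(k)}$ exists and is convex on $(0,\infty)$, then $\psi\in\Psi_{2k+1}^+$.*

We prepare the proof with two lemmas. The first is due to Askey (1973), and we reproduce the known argument by Laplace transforms (see Wendland, 2005, Chapter 6). The second uses the arcsine series, a common tool in this subject (see Lu and Ma, 2020).

**Lemma 4.** *For $b>0$ and integers $k\ge1$, the function $(1-t/b)_+^{k+1}$ lies in $\Phi_{2k+1}$.*

**Proof.** Fix $r>0$ and let $H(b)=\int_{\mathbb R^{2k+1}}(b-\|u\|)_+^{k+1}\cos(ru_1)\,du$. The formula for the Poisson kernel (Stein and Weiss, 1971, Chapter I) gives, for $s>0$,

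$$
\int_0^\infty e^{-sb}H(b)\,db=\frac{(k+1)!}{s^{k+2}}\int_{\mathbb R^{2k+1}}e^{-s\|u\|}\cos(ru_1)\,du=\frac{\gamma'}{\bigl(s(s^2+r^2)\bigr)^{k+1}}
$$

with a constant $\gamma'>0$. Thus $H$ is a positive multiple of the $(k+1)$-fold convolution of $1-\cos(rb)$ on $[0,\infty)$. So $H\ge0$, and Fourier inversion completes the proof. ∎

**Lemma 5.** *For $b\ge\pi$ and integers $\ell\ge0$, the function $(b-\theta)^\ell$ is positive definite on every sphere, and strictly so if $\ell\ge2$.*

**Proof.** The function $b-\theta=b-\frac\pi2+\arcsin(\cos\theta)$ is an absolutely convergent power series in $\cos\theta$. Its coefficients are nonnegative, and they are positive in degree zero and in all odd degrees. Hence $(b-\theta)^\ell=\sum_na_n\cos^n\theta$ with all $a_n\ge0$, and with all $a_n>0$ if $\ell\ge2$.

Since $\langle x,y\rangle^n=\langle x^{\otimes n},y^{\otimes n}\rangle$, we have $Q(\cos^n)\ge0$. These numbers do not all vanish, because $Q(\cos^n+\cos^{n+1})\to2\sum_jc_j^2$ as $n\to\infty$. ∎

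**Proof of Theorem 3.** As in Gneiting (2013), we start from the scale mixture representations of Williamson (1956) and Gneiting (1999). They state that $\varphi=\int\varphi_b\,dF(b)$ for a probability measure $F$ on $(0,\infty)$, where

$$
\varphi_b(t)=\Bigl(1+\frac t{2b}\Bigr)\Bigl(1-\frac tb\Bigr)_+^2\ \text{ in case (a)},
\qquad
\varphi_b(t)=\Bigl(1-\frac tb\Bigr)_+^{k+1}\ \text{ in case (b)}.
$$

To recall the reason, the convex function in the hypothesis tends to zero at infinity, because $\varphi$ is bounded. It therefore equals $\int(a-t)_+\,d\nu(a)$ for a nonnegative measure $\nu$. One then integrates from infinity, once in case (a) and $k$ times in case (b). Each intermediate derivative is monotone and so also tends to zero. The condition $\varphi(0)=1$ fixes the total mass.

It remains to show that every $\varphi_b$ is strictly positive definite on the sphere in question.

(a) The value $\varphi_b(t)$ is the normalized volume of the intersection of two balls of diameter $b$ in $\mathbb R^3$ whose centers are $t$ apart. So $\varphi_b\in\Phi_3$, and Theorem 1 applies if $b\le\pi$. If $b>\pi$, then

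$$
\varphi_b(\theta)=\frac{\pi^3}{b^3}\,\varphi_\pi(\theta)+\frac{3(b^2-\pi^2)}{2b^3}\,(\pi-\theta)+\varphi_b(\pi)\quad\text{for}\quad\theta\in[0,\pi].
$$

The first term is strictly positive definite on $\mathbb S^3$, and the other two are positive definite by Lemma 5.

(b) If $b\le\pi$, apply Lemma 4 and Theorem 2. If $b>\pi$, apply Lemma 5 with $\ell=k+1$. ∎

### 4.4. Complete monotonicity

Theorem 7 of Gneiting (2013) follows directly from Lemma 5.

**Theorem 4.** *Let $\varphi:[0,\infty)\to\mathbb R$ be continuous and nonconstant, with $\varphi(0)=1$ and $(-1)^k\varphi^{(k)}\ge0$ on $(0,\infty)$ for all $k\ge0$. Then its restriction $\psi$ to $[0,\pi]$ lies in $\Psi_d^+$ for every $d$.*

**Proof.** By Bernstein's theorem, $\varphi(t)=\int_{[0,\infty)}e^{-at}\,dF(a)$ for a probability measure $F$, which here is not concentrated at $0$. By Lemma 5, the function

$$
e^{-a\theta}=e^{-a\pi}\sum_{\ell=0}^\infty\frac{a^\ell}{\ell!}\,(\pi-\theta)^\ell
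$$

is positive definite on every sphere, and strictly so if $a>0$. Integrating with respect to $F$ gives $Q(\psi)>0$. ∎

## 5. Questions for future work

The restriction to odd dimensions in Theorem 2 cannot be removed. Ge (2026) and Huang and Zhang (2026) construct counterexamples with arbitrarily small support in every even dimension.

The trace identity (3) uses the group structure of $\mathbb S^3$, which is also the setting of the transfer from Lie algebras to compact Lie groups in Dooley and Wildberger (1993). In higher dimensions we have had to quote the addition theorem. It would be interesting to find an equally direct Gram representation of the Riesz kernel $R_{r,k}$ on $\mathbb S^{2k+1}$, which would make Lemma 3 unnecessary.
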